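\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}}   \def\dD{{\mathbb D}}
\def\bL{{\mathbf L}}   \def\bS{{\mathbf S}}
\def\wt{\widetilde}
\def\uphar{{\upharpoonright\,}}
\def\ran{{\rm ran\,}}
\def\cspan{{\rm \overline{span}\,}}

\begin{document}
\title[A short proof for the Schur iterates]
{A short proof of Arlinski\u{\i}'s theorem on conservative
realizations of the Schur iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an operator-valued Schur class function $\Theta$ be the transfer
function of a simple conservative system with state space $\sH$ and
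state space operator $A$. Arlinski\u{\i} showed that the $n$-th Schur
iterate of $\Theta$ has explicit simple conservative realizations in
the subspaces $\ker D_{A^{n-k}}\cap\ker D_{A^{*k}}$, $0\le k\le n$,
and he expressed the Schur parameters through the given system.

We prove this theorem using only polar decomposition. The realization
of the first iterate is the change of coordinates between the
decompositions $\sD_{A^*}\oplus A\ker D_A$ and $\sD_A\oplus\ker D_A$
of $\sH$. Written in these coordinates, the state equation becomes the
Schur recursion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schur's algorithm \cite{Schur} starts from a holomorphic function
$f_0$ that maps the unit disk $\dD$ into its closure. As long as
$|f_n(0)|<1$, it defines another such function $f_{n+1}$ by
\[
f_n(\lambda)=\gamma_n+(1-|\gamma_n|^2)
\frac{\lambda f_{n+1}(\lambda)}{1+\lambda\bar\gamma_nf_{n+1}(\lambda)},
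\qquad \gamma_n=f_n(0).
\]
We are concerned with the version for operator-valued functions, due
to Constantinescu \cite{Const}; see also \cite{BC}.

Our notation follows \cite{Arl}. Hilbert spaces are complex and may be
equal to $\{0\}$. We write $\bL(\sM,\sN)$ for the bounded operators
from $\sM$ to $\sN$, $P_\sL$ for the orthogonal projection onto a
closed subspace $\sL$, and $T\uphar\sL$ for a restriction. For a
contraction $T$ put $D_T=(I-T^*T)^{1/2}$, and let $\sD_T$ be the
closure of $\ran D_T$. Recall that $T^*D_{T^*}=D_TT^*$, so that
$T^*\sD_{T^*}\subset\sD_T$, and that
\begin{equation}\label{ker}
h\in\ker D_T\iff\|Th\|=\|h\|\iff T^*Th=h.
\end{equation}
In particular, $T$ maps $\ker D_T$ unitarily onto $\ker D_{T^*}$. The
Moore--Penrose pseudo-inverse $D_T^{-1}$ will be applied only to
vectors of $\ran D_T$, where it is the inverse of $D_T\uphar\sD_T$.

The \textit{Schur class} $\bS(\sM,\sN)$ consists of the holomorphic
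functions on $\dD$ whose values are contractions from $\sM$ to $\sN$.
For $\Theta=\Theta_0\in\bS(\sM,\sN)$, the \textit{Schur parameters}
$\Gamma_n=\Theta_n(0)$ and the \textit{Schur iterates}
$\Theta_{n+1}\in\bS(\sD_{\Gamma_n},\sD_{\Gamma_n^*})$ are defined by
\begin{equation}\label{schur}
\Theta_n(\lambda)=\Gamma_n+\lambda D_{\Gamma_n^*}\Theta_{n+1}(\lambda)
\bigl(I+\lambda\Gamma_n^*\Theta_{n+1}(\lambda)\bigr)^{-1}D_{\Gamma_n},
\qquad\lambda\in\dD.
\end{equation}
At most one $\Theta_{n+1}$ satisfies \eqref{schur}. Indeed,
$\ran D_{\Gamma_n}$ is dense in $\sD_{\Gamma_n}$ and $D_{\Gamma_n^*}$
is injective on $\sD_{\Gamma_n^*}$. Hence \eqref{schur} determines
$X=\lambda\Theta_{n+1}(I+\lambda\Gamma_n^*\Theta_{n+1})^{-1}$, and
then $\lambda\Theta_{n+1}=X(I-\Gamma_n^*X)^{-1}$. If some $\Gamma_n$
is unitary, we let the algorithm continue between zero spaces.

Each $\Theta\in\bS(\sM,\sN)$ has the form
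$\Theta(\lambda)=\Gamma_0+\lambda C(I-\lambda A)^{-1}B$ for some simple
conservative system
\[
\tau=\left\{\begin{bmatrix}\Gamma_0&C\\ B&A\end{bmatrix};
\sM,\sN,\sH\right\};
\]
see \cite{Br}, and Section \ref{systems} for the terminology. For
$n,m\ge0$ set
\begin{equation}\label{Hnm}
\sH_{n,m}=\ker D_{A^n}\cap\ker D_{A^{*m}},\quad
P_{n,m}=P_{\sH_{n,m}},\quad A_{n,m}=P_{n,m}A\uphar\sH_{n,m}.
\end{equation}
We give a short proof of the two main results of Arlinski\u{\i}
\cite[Theorems 6.7 and 6.5]{Arl}:

1) for $0\le k\le n$ the iterate $\Theta_n$ has a simple conservative
realization with state space operator $A_{n-k,k}$, and the other
entries, including $\Gamma_n$, are given by explicit formulas (Theorem
\ref{main});

2) for a completely non-unitary contraction $A$, the characteristic
function of $A_{n-k,k}$ coincides with the pure part of the $n$-th
iterate of the characteristic function of $A$ (Theorem \ref{char}).

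One supplementary criterion attached to 2) in \cite{Arl} fails in one
direction as printed. We prove a corrected criterion and give a
counterexample in Remark \ref{counter}.

For scalar functions the problem has been treated in several ways.
Alpay, Azizov, Dijksma, Langer and Wanjala \cite{AADL}, \cite{AADLW}
studied realizations of the iterates of generalized Schur functions.
Arlinski\u{\i}, Golinski\u{\i} and Tsekanovski\u{\i} \cite{AGT} used
truncated CMV matrices for contractions with rank one defects.
Fritzsche, Katsnelson and Kirstein \cite{FKK} handled rational inner
functions by Redheffer coupling and reduction to Hessenberg form. In
the operator-valued case the only proof known to us is that of
\cite{Arl}. The later papers \cite{ArlCMV}, \cite{ArlShort} quote the
theorem, and the block CMV model of \cite{ArlCMV} is derived from it.

The proof in \cite{Arl} starts from two parametrizations of
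contractive $2\times2$ block matrices and compares them. It takes a
realization of $\lambda\Theta_1(\lambda)$ from \cite{ArlKYP}, divides
it by $\lambda$, and follows the controllable and observable subspaces
through both steps to obtain simplicity. None of these steps is needed
here. The new system is unitary because it is a change of orthogonal
coordinates in $\sH$. One substitution in the state equation shows
that its transfer function satisfies \eqref{schur}; even the existence
of $\Theta_1$ is not assumed. Simplicity holds because every
compression of a completely non-unitary contraction is completely
non-unitary.

The systems themselves, the subspaces \eqref{Hnm}, and the plan of
iterating one step are Arlinski\u{\i}'s. Reading a Schur step as a
feedback connection is also a known idea \cite{FF}, \cite{FKK}; see
Remark \ref{rotation}. Our contribution is the direct argument.

\section{Compressions of a contraction}

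A contraction $A\in\bL(\sH,\sH)$ is \textit{completely non-unitary} if
it is not unitary on any nonzero reducing subspace. By
\cite[Theorem I.3.2]{SF}, the largest reducing subspace on which $A$
is unitary is
\begin{equation}\label{unitarypart}
\{h\in\sH:\ \|A^jh\|=\|h\|=\|A^{*j}h\|\ \text{ for all } j\ge1\}.
\end{equation}
We need three facts about compressions. The first two, and the third
for the operators $A_{n,m}$, are among the assertions of
\cite[Theorem 3.1]{Arl}.

\begin{proposition}\label{compress}
Let $A$ be a contraction in $\sH$ and let $0\le k\le n$.
\begin{enumerate}
\item $\ker D_{A_{n,0}}=\sH_{n+1,0}$, and
$A\sH_{n+1,0}\subset\sH_{n,0}$.
\item The operator $W=A^k\uphar\sH_{n,0}$ maps $\sH_{n,0}$ unitarily
onto $\sH_{n-k,k}$, and $WA_{n,0}W^{-1}=A_{n-k,k}$.
\item If $A$ is completely non-unitary, then so is
$T=P_\sK A\uphar\sK$ for every closed subspace $\sK\subset\sH$.
\end{enumerate}
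\end{proposition}

\begin{proof}
(1) The sequence $\|A^jh\|$ is nonincreasing. Hence
$\sH_{n+1,0}\subset\sH_{n,0}$, and
\[
h\in\sH_{n+1,0}\iff\bigl(\|Ah\|=\|h\|,\ Ah\in\sH_{n,0}\bigr)
\iff\|P_{n,0}Ah\|=\|h\|.
\]

(2) The operator $A^k$ maps $\ker D_{A^k}$, which contains
$\sH_{n,0}$, unitarily onto $\ker D_{A^{*k}}$. The image of
$h\in\ker D_{A^k}$ lies in $\ker D_{A^{n-k}}$ exactly when
$\|A^nh\|=\|h\|$. This proves the first claim. For $h,g\in\sH_{n,0}$
we have by \eqref{ker}
\[
(AWh,Wg)=(Ah,A^{*k}A^kg)=(Ah,g),
\]
that is, $W^*A_{n-k,k}W=A_{n,0}$.

(3) Suppose $T$ is unitary on a reducing subspace $\sL$, and let
$h\in\sL$. Then $\|P_\sK Ah\|=\|h\|=\|P_\sK A^*h\|$, which forces
$Ah=Th$ and $A^*h=T^*h$. Thus $\sL$ reduces $A$ to a unitary operator,
and $\sL=\{0\}$.
\end{proof}

\section{Conservative systems and their transfer functions}
\label{systems}

The material of this section is standard; see \cite{Br}.

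\subsection{Definitions}
A system
\begin{equation}\label{tau}
\tau=\{U;\sM,\sN,\sH\},\qquad
U=\begin{bmatrix}\Gamma&C\\ B&A\end{bmatrix}:
\sM\oplus\sH\to\sN\oplus\sH,
\end{equation}
with \textit{state space} $\sH$ and \textit{state space operator} $A$
is \textit{conservative} if $U$ is unitary. In that case
\begin{equation}\label{unit}
\begin{gathered}
B^*B=D_\Gamma^2,\quad BB^*=D_{A^*}^2,\quad
CC^*=D_{\Gamma^*}^2,\quad C^*C=D_A^2,\\
B\Gamma^*+AC^*=0.
\end{gathered}
\end{equation}
We call $\tau$ a \textit{realization} of its \textit{transfer
function} $\Theta(\lambda)=\Gamma+\lambda C(I-\lambda A)^{-1}B$. For
$\lambda\in\dD$ and $u\in\sM$ the equation
\begin{equation}\label{state}
U(u\oplus\lambda x)=y\oplus x
\end{equation}
has exactly one solution, namely $x=(I-\lambda A)^{-1}Bu$,
$y=\Theta(\lambda)u$. Taking norms in \eqref{state} gives
$\|y\|\le\|u\|$, so $\Theta\in\bS(\sM,\sN)$.

The system is \textit{simple} if the ranges of $A^jB$ and $A^{*j}C^*$,
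$j\ge0$, span a dense subset of $\sH$. By \eqref{unit}, a vector $h$
is orthogonal to these ranges exactly when
$D_{A^*}A^{*j}h=D_AA^jh=0$ for all $j\ge0$, that is, when it lies in
\eqref{unitarypart}. Hence \textit{a conservative system is simple
precisely when $A$ is completely non-unitary}.

If $W$ is a unitary operator defined on $\sH$, then replacing $A,B,C$
by $WAW^{-1}$, $WB$, $CW^{-1}$ gives a \textit{unitarily equivalent}
system. It is again conservative and has the same transfer function.

\subsection{Polar decompositions}
By the first line of \eqref{unit}, the polar decompositions of $B$ and
$C^*$ are
\begin{equation}\label{polar}
B=FD_\Gamma,\quad C^*=ED_{\Gamma^*},\qquad
\ran F=\sD_{A^*},\quad\ran E=\sD_A,
\end{equation}
with isometries $F\in\bL(\sD_\Gamma,\sH)$ and
$E\in\bL(\sD_{\Gamma^*},\sH)$. Passing to adjoints, we get
\begin{equation}\label{adjoint}
\begin{aligned}
\ran B^*&=\ran D_\Gamma,&\qquad F^*&=D_\Gamma^{-1}B^*,\\
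\ran C&=\ran D_{\Gamma^*},& E^*&=D_{\Gamma^*}^{-1}C.
\end{aligned}
\end{equation}
The second line of \eqref{unit} reads $(F\Gamma^*+AE)D_{\Gamma^*}=0$.
Therefore
\begin{equation}\label{key}
AEw=-F\Gamma^*w,\qquad w\in\sD_{\Gamma^*}.
\end{equation}

\section{Realizations of the Schur iterates}

\subsection{The first iterate}
The system in the next theorem is the system $\zeta_2$ of
\cite[Theorems 6.2 and 6.3]{Arl}, where $E^*$ is denoted by $G$.

\begin{theorem}\label{step}
Let \eqref{tau} be a conservative realization of $\Theta$. Then
\begin{equation}\label{tauprime}
\tau'=\left\{\begin{bmatrix}E^*F&E^*A\uphar\sH_{1,0}\\
P_{1,0}F&A_{1,0}\end{bmatrix};
\sD_\Gamma,\sD_{\Gamma^*},\sH_{1,0}\right\}
\end{equation}
is a conservative realization of the first Schur iterate $\Theta_1$.
\end{theorem}

\begin{proof}
The operator $A$ maps $\sH_{1,0}=\ker D_A$ unitarily onto
$\ker D_{A^*}$. So \eqref{polar} gives two orthogonal decompositions
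\[
F\sD_\Gamma\oplus A\sH_{1,0}=\sH=E\sD_{\Gamma^*}\oplus\sH_{1,0}.
\]
The block matrix $U'$ in \eqref{tauprime} converts coordinates in the
first into coordinates in the second:
\begin{equation}\label{coord}
U'(v\oplus h)=w\oplus g\iff Fv+Ah=Ew+g
\end{equation}
for $v\in\sD_\Gamma$, $w\in\sD_{\Gamma^*}$ and $h,g\in\sH_{1,0}$.
Hence $U'$ is unitary, and the transfer function $\Psi$ of $\tau'$
belongs to $\bS(\sD_\Gamma,\sD_{\Gamma^*})$.

Fix $\lambda\in\dD$ and $u\in\sM$. Let $x$ solve $x=Bu+\lambda Ax$,
and write $x=Ew+g$ with $g\in\sH_{1,0}$. By \eqref{polar} and
\eqref{key}, the equation for $x$ becomes
\[
Ew+g=Fv+A(\lambda g),\qquad
v:=D_\Gamma u-\lambda\Gamma^*w\in\sD_\Gamma.
\]
By \eqref{coord} this is equation \eqref{state} for $\tau'$. Thus
$w=\Psi(\lambda)v$, and the definition of $v$ gives
$(I+\lambda\Gamma^*\Psi(\lambda))v=D_\Gamma u$. Since
$\|\lambda\Gamma^*\Psi(\lambda)\|<1$ and
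$Cx=D_{\Gamma^*}E^*x=D_{\Gamma^*}w$, we obtain
\[
\Theta(\lambda)u=\Gamma u+\lambda Cx
=\Gamma u+\lambda D_{\Gamma^*}\Psi(\lambda)
\bigl(I+\lambda\Gamma^*\Psi(\lambda)\bigr)^{-1}D_\Gamma u.
\]
This is \eqref{schur}, so $\Psi=\Theta_1$.
\end{proof}

\begin{remark}\label{rotation}
The vectors in the proof satisfy
\[
\begin{bmatrix}\Theta(\lambda)u\\ v\end{bmatrix}=
\begin{bmatrix}\Gamma&D_{\Gamma^*}\\ D_\Gamma&-\Gamma^*\end{bmatrix}
\begin{bmatrix}u\\ \lambda w\end{bmatrix},\qquad w=\Theta_1(\lambda)v.
\]
This is the familiar description of a Schur step by an elementary
rotation and a feedback loop; compare \cite{FF} and \cite{FKK}. The
isometries $E$ and $F$ locate the two internal signals of the loop
inside the given state space.
\end{remark}

\subsection{The higher iterates}
For the Schur parameters $\Gamma_j$ of $\Theta$ we abbreviate
\[
\Delta_n=D_{\Gamma_{n-1}}^{-1}\cdots D_{\Gamma_0}^{-1},\qquad
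\wt\Delta_n=D_{\Gamma_{n-1}^*}^{-1}\cdots D_{\Gamma_0^*}^{-1},
\]
with $\Delta_0=I$ and $\wt\Delta_0=I$. These products may be unbounded
and are taken on their natural domains. It is part of the next theorem
that all expressions in it are defined.

\begin{theorem}[Arlinski\u{\i}]\label{main}
Let \eqref{tau} be a simple conservative realization of
$\Theta\in\bS(\sM,\sN)$, and let $n\ge1$. Then
$\Delta_nB^*\uphar\sH_{n-1,0}\in\bL(\sH_{n-1,0},\sD_{\Gamma_{n-1}})$,
and
\begin{gather}
\Gamma_n=\wt\Delta_nCA^{n-1}
\bigl(\Delta_nB^*\uphar\sH_{n-1,0}\bigr)^*,\label{gamma}\\
\Delta_nB^*\sH_{n,0}=\ran D_{\Gamma_n},\qquad
\wt\Delta_nC\sH_{0,n}=\ran D_{\Gamma_n^*}.\label{ranges}
\end{gather}
The systems
\[
\tau_n^{(k)}=\left\{\begin{bmatrix}
\Gamma_n&\wt\Delta_nCA^{n-k}\\
A^k\bigl(\Delta_nB^*\uphar\sH_{n,0}\bigr)^*&A_{n-k,k}\end{bmatrix};
\sD_{\Gamma_{n-1}},\sD_{\Gamma_{n-1}^*},\sH_{n-k,k}\right\},
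\]
$k=0,\ldots,n$, are unitarily equivalent simple conservative
realizations of $\Theta_n$.
\end{theorem}

\begin{proof}
Put $\tau_0=\tau$ and $\tau_{n+1}=\tau_n'$. By Theorem \ref{step},
$\tau_n$ is a conservative realization of $\Theta_n$. By Proposition
\ref{compress}(1) and induction, its state space is $\sH_{n,0}$ and
its state space operator is $A_{n,0}$, which agrees with $A$ on
$\sH_{n+1,0}$. Let $B_n,C_n$ be the off-diagonal entries of $\tau_n$,
and let $F_n,E_n$ be its isometries \eqref{polar}. Formulas
\eqref{adjoint} and \eqref{tauprime} say that
\[
\begin{aligned}
F_n^*&=D_{\Gamma_n}^{-1}B_n^*,&\qquad
B_{n+1}^*&=F_n^*\uphar\sH_{n+1,0},\\
E_n^*&=D_{\Gamma_n^*}^{-1}C_n,&
C_{n+1}&=E_n^*A\uphar\sH_{n+1,0}.
\end{aligned}
\]
By induction these bounded, everywhere defined operators are
\[
\begin{aligned}
F_{n-1}^*&=\Delta_nB^*\uphar\sH_{n-1,0},&\qquad
B_n^*&=\Delta_nB^*\uphar\sH_{n,0},\\
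E_{n-1}^*&=\wt\Delta_nCA^{n-1}\uphar\sH_{n-1,0},&
C_n&=\wt\Delta_nCA^n\uphar\sH_{n,0}.
\end{aligned}
\]
Thus $\tau_n=\tau_n^{(0)}$, and \eqref{gamma} is the equality
$\Gamma_n=E_{n-1}^*F_{n-1}$ from \eqref{tauprime}. Since
$A^n\sH_{n,0}=\sH_{0,n}$, the relations \eqref{ranges} are the range
identities \eqref{adjoint} for $\tau_n$.

The unitary operator $W=A^k\uphar\sH_{n,0}$ of Proposition
\ref{compress}(2) satisfies
\[
WA_{n,0}W^{-1}=A_{n-k,k},\quad WB_n=A^kB_n,\quad
C_n=\wt\Delta_nCA^{n-k}W,
\]
so it carries $\tau_n$ to $\tau_n^{(k)}$. Finally, $A$ is completely
non-unitary, and by Proposition \ref{compress}(3) so is $A_{n-k,k}$.
Hence $\tau_n^{(k)}$ is simple.
\end{proof}

Simplicity of $\tau$ entered only in the last two sentences, so the
other assertions hold for every conservative realization. Isometric,
co-isometric and unitary parameters need no separate treatment: some
of the spaces are then zero.

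\subsection{Iterates of the characteristic function}
The \textit{characteristic function} \cite[Chapter VI]{SF} of a
contraction $A$ in $\sH$ is
\[
\Phi_A(\lambda)=\bigl(-A+\lambda D_{A^*}(I-\lambda A^*)^{-1}D_A\bigr)
\uphar\sD_A.
\]
It is the transfer function of the conservative system
\[
\Sigma=\left\{\begin{bmatrix}-A&D_{A^*}\\ D_A&A^*\end{bmatrix};
\sD_A,\sD_{A^*},\sH\right\}.
\]
Two functions \textit{coincide} if they differ by constant unitary
factors on the left and on the right. The \textit{pure part} of a
Schur class function $\Theta$ with $\Theta(0)=\Gamma$ is
$\Theta(\lambda)\uphar\sD_\Gamma:\sD_\Gamma\to\sD_{\Gamma^*}$.

If \eqref{tau} is a conservative realization of $\Theta$, then the
pure part of $\Theta$ coincides with $\Phi_{A^*}$. This known fact
follows at once from Section \ref{systems}. The left-handed forms of
the polar decompositions \eqref{polar} are
$B\uphar\sD_\Gamma=D_{A^*}F$ and $C=E^*D_A$, and \eqref{key} gives
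$\Gamma\uphar\sD_\Gamma=-E^*A^*F$. Hence
\begin{equation}\label{pure}
\Theta(\lambda)\uphar\sD_\Gamma=E^*\Phi_{A^*}(\lambda)F.
\end{equation}

By the Wold decomposition \cite[Theorem I.1.1]{SF}, the unilateral
shifts are exactly the completely non-unitary isometries $S$. The
multiplicity of $S$, and of the \textit{co-shift} $S^*$, is
$\dim\sD_{S^*}$; we allow it to be zero.

\begin{theorem}\label{char}
Let $A$ be a completely non-unitary contraction, let $\Phi_n$ and
$\Gamma_n$ be the Schur iterates and parameters of $\Phi_A$, and let
$n\ge1$. The operators $A_{n-k,k}$, $0\le k\le n$, are unitarily
equivalent and completely non-unitary, and their characteristic
functions coincide with the pure part of $\Phi_n$. For each $k$,
\begin{enumerate}
\item $A_{n-k,k}$ is a shift (co-shift) exactly when $\Gamma_n$ is an
isometry (co-isometry);
\item $\sH_{n-k,k}=\{0\}$ exactly when $\Gamma_n$ is unitary;
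\item $A_{n-k,k}$ is the orthogonal sum of a shift and a co-shift
exactly when $\Gamma_n$ is a partial isometry and $\Gamma_m=0$ for all
$m>n$. The multiplicities are then $\dim\sD_{\Gamma_n^*}$ and
$\dim\sD_{\Gamma_n}$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{compress} gives unitary equivalence and complete
non-unitarity. Put $T=A_{n-k,k}$. Theorem \ref{main}, applied to
$\Sigma$, yields a conservative realization of $\Phi_n$ with state
space operator $(A^*)_{k,n-k}=T^*$. By \eqref{pure}, the pure part of
$\Phi_n$ coincides with $\Phi_T$. In particular,
\[
\dim\sD_T=\dim\sD_{\Gamma_n},\qquad
\dim\sD_{T^*}=\dim\sD_{\Gamma_n^*}.
\]
As $T$ is completely non-unitary, this proves (1), (2), and the claim
about multiplicities. It remains to show that each of the two
conditions in (3) is equivalent to $\Phi_T=0$.

The characteristic function of a shift has zero domain, and that of a
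co-shift has zero target space. So $\Phi_T=0$ if $T$ is the orthogonal
sum of the two. Conversely, let $\Phi_T=0$. Taking adjoints of the
Taylor coefficients, we get $T^*\sD_{T^*}=\{0\}$ and
$D_TT^jD_{T^*}=0$ for $j\ge0$. Hence $T^*T=I$ on
$\sL=\cspan\{T^j\sD_{T^*}:j\ge0\}$, and $\sL$ reduces $T$. Thus $T$ is
isometric on $\sL$ and co-isometric on
$\sL^\perp\subset\ker D_{T^*}$. Both parts are completely non-unitary,
so they are a shift and a co-shift.

By \eqref{schur} and the uniqueness of the iterate, the pure part of
$\Phi_n$ vanishes exactly when $\Gamma_n\uphar\sD_{\Gamma_n}=0$ and
$\Phi_{n+1}=0$. The first equality says that $\Gamma_n$ is a partial
isometry. The second implies that all later iterates vanish, so
$\Gamma_m=0$ for $m>n$. Conversely, if these parameters vanish, then
$\Phi_{n+1}(\lambda)=\lambda^j\Phi_{n+1+j}(\lambda)$ for every $j$,
and hence $\Phi_{n+1}=0$.
\end{proof}

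\begin{remark}\label{counter}
In \cite[Theorem 6.5]{Arl} the condition in (3) appears as
\[
\sD_{\Gamma_{n-1}}\ne\{0\},\quad\sD_{\Gamma_{n-1}^*}\ne\{0\},\quad
\Gamma_m=0\ \text{ for all } m\ge n.
\]
By (3), this condition is sufficient for $A_{n-k,k}$ to be the sum of
a shift and a co-shift of nonzero multiplicities, and it is necessary
when $\ker D_{\Gamma_n}=\{0\}$. It is not necessary in general. Let
$S$ be the shift of multiplicity one in $\ell^2$, and let
$A=S\oplus S^*\oplus0$ in $\ell^2\oplus\ell^2\oplus\dC$. Then
$\sH_{1,0}=\ell^2\oplus S\ell^2\oplus\{0\}$, and $A_{1,0}$ is
unitarily equivalent to $S\oplus S^*$. However, in the natural bases
$\Phi_A(\lambda)={\rm diag}(0,\lambda)$, so
$\Gamma_1={\rm diag}(0,1)\ne0$.
\end{remark}

\end{document}
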